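\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Db}{D^{b}}
\newcommand{\lc}{d^{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{The Shapes of Auslander-Reiten Components in Derived Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field. We determine the translation quivers that occur as Auslander-Reiten components of $\Db(\modu A)$, where $A$ is a finite dimensional $k$-algebra of finite global dimension. They are the stable tubes and the quivers $\bZ\Delta$, where $\Delta$ is an acyclic quiver with finitely many branch vertices or an infinite cyclic cover of such a quiver. Every shape on this list is realized by an explicit construction.
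\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra of finite global dimension over an algebraically closed field $k$. The bounded derived category $\Db(\modu A)$ has Auslander-Reiten triangles \cite{Happel}. Each component of its Auslander-Reiten quiver is a stable tube or has the form $\bZ\Delta$ for a locally finite quiver $\Delta$ without oriented cycles. This paper answers the question of which quivers $\Delta$ appear.

A vertex of a quiver is a \emph{branch vertex} if it is incident with at least three arrows; in a stable translation quiver we ask instead that at least three arrows start in it. We call a quiver \emph{finitely branched} if it is connected and locally finite, has no oriented cycles, and has only finitely many branch vertices. Thus it consists of a finite quiver and finitely many infinite rays. An \emph{infinite cyclic cover} of $\Delta$ is a connected quiver with a free action of $\bZ$ whose quotient is $\Delta$.

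\begin{theorem}\label{theorem:Main}
For a connected stable translation quiver $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is a component of the Auslander-Reiten quiver of $\Db(\modu A)$ for some finite dimensional algebra $A$ of finite global dimension.
\item Either $\Gamma$ is a stable tube, or $\Gamma$ has the form $\bZ\Delta$, any two of its vertices are joined by only finitely many paths, and it has an automorphism $g$ such that the branch vertices form finitely many orbits under $\langle g,\tau\rangle$.
\item Either $\Gamma$ is a stable tube, or $\Gamma\cong\bZ\Delta$ where $\Delta$ is a finitely branched quiver or an infinite cyclic cover of a finitely branched quiver.
\end{enumerate}
In $(1)$ one may take for $A$ an algebra whose quiver has no oriented cycles.
\end{theorem}

For example, $\Delta$ can be a star with any finite number of infinite arms, or a two-sided infinite line with a ray attached to each vertex. It cannot be the $3$-regular tree, nor a one-sided infinite line with a leaf attached to each vertex.

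The question is the derived form of a classical one. For group algebras, Webb \cite{Webb} showed that the tree class of a stable component is a finite or infinite Dynkin diagram or a Euclidean diagram. Kerner and Zacharia \cite{KZ} extended this to components of finite complexity over self-injective algebras. In module categories of arbitrary algebras there are many more shapes: Crawley-Boevey and Ringel \cite{CR} constructed regular components $\bZ\Delta$ where $\Delta$ consists of a finite part and finitely many rays. Such examples do not pass automatically to the derived category. An almost split sequence gives an Auslander-Reiten triangle only if its first term has injective dimension at most one and its last term has projective dimension at most one.

For derived categories, the answer has been known for special classes of algebras, such as hereditary algebras \cite{Happel} and derived discrete algebras \cite{BGS}. Components of Dynkin and Euclidean tree class were studied by Scherotzke \cite{Sch1,Sch2}; see also \cite{DPW}. The result closest to ours is that of Bautista and Liu \cite{BL} on algebras with radical square zero. If such an algebra has an acyclic quiver $Q$, then the components are stable tubes or have the form $\bZ A_\infty$ or $\bZ\tilde Q$, where $\tilde Q$ is the minimal gradable cover of $Q$. Infinite cyclic covers of finite quivers therefore already appear in their work.

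Our construction gives more than is stated in Theorem \ref{theorem:Main}. We will call a quiver \emph{non-Dynkin} if it is not of type $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $A_\infty$, $A_\infty^\infty$ or $D_\infty$. The next theorem combines Proposition \ref{proposition:Realization} and Corollary \ref{corollary:Symmetric}.

\begin{theorem}
Let $\Delta$ be a finitely branched non-Dynkin quiver. There is a monomial algebra $A$ of global dimension at most two such that $\bZ\Delta$ is a component both of the Auslander-Reiten quiver of $\Db(\modu A)$ and of the stable Auslander-Reiten quiver of the symmetric algebra $A\ltimes DA$.
\end{theorem}

The proof of Theorem \ref{theorem:Main} takes three steps. In Section \ref{section:Branch} we consider irreducible morphisms which join two wild parts of a component. After a shift, each of them yields an element of one fixed finite dimensional vector space. The linear dependencies between these elements bound the number of branch vertices, and we obtain (2) with $g$ a power of the shift. In Section \ref{section:Sections} we use the light cone distance of Berg and van Roosmalen \cite{BvR} to find a periodic section, which gives (3). In Section \ref{section:Construction} we attach rays to a finite quiver by one-point extensions with regular modules over the $3$-Kronecker algebra, in the spirit of \cite{CR}. The covers are then obtained by regrading the trivial extension algebra.

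\section{Preliminaries}

All algebras and modules are finite dimensional over $k$, and $D=\Hom_k(-,k)$.

\subsection{Quivers}
Paths are oriented and walks need not be. A walk is \emph{reduced} if it never goes straight back along the arrow it has just used. A finite connected quiver is \emph{wild} if it is neither Dynkin nor Euclidean. Equivalently, the adjacency matrix of its underlying graph has spectral radius greater than $2$. A wild quiver has a branch vertex. Every connected, locally finite, non-Dynkin quiver has a finite connected full subquiver which is non-Dynkin.

\subsection{Stable translation quivers}
The vertices of $\bZ\Delta$ are the pairs $(t,w)$ with $t\in\bZ$ and $w\in\Delta$. An arrow $w\to w'$ gives arrows $(t,w)\to(t,w')\to(t+1,w)$, and $\tau(t,w)=(t-1,w)$. We identify $w$ with $(0,w)$, and for a full subquiver $\Sigma$ of $\Delta$ we regard $\bZ\Sigma$ as a subquiver of $\bZ\Delta$. An \emph{automorphism} is a bijection on the vertices which commutes with $\tau$ and preserves the numbers of arrows. A full subquiver $\Delta'$ is a \emph{section} if its inclusion induces an isomorphism $\bZ\Delta'\cong\bZ\Delta$.

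For $\Delta$ connected, the \emph{light cone distance} $\lc(x,y)$ is the least $n\in\bZ$ for which $\bZ\Delta$ has a path from $x$ to $\tau^{-n}y$. It satisfies $\lc(x,\tau y)=\lc(x,y)+1$ and the triangle inequality. A full subquiver which meets each $\tau$-orbit once is a section if and only if $\lc$ is nonnegative on it \cite[Lemma 3.2, Proposition 4.2]{BvR}.

A function $m\colon\bZ\Delta\to\bN$ is \emph{subadditive at} $z$ if $m(z)+m(\tau^{-1}z)\geq\sum_{z\to z'}m(z')$, where the sum runs over the arrows starting in $z$. Let $\Sigma$ be a finite full subquiver of $\Delta$. We say that $m$ \emph{vanishes in the future on} $\Sigma$ if $m(t,w)=0$ for all $w\in\Sigma$ and $t\gg0$, and that it \emph{vanishes in the past on} $\Sigma$ if this holds for $t\ll0$. The next lemma is a variant of the usual argument with subadditive functions (compare \cite{HPR,Zhang}).

\begin{lemma}\label{lemma:Convex}
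Let $\Sigma$ be a wild full subquiver of $\Delta$, and let $m$ be subadditive at every vertex of $\bZ\Sigma$.
\begin{enumerate}
\item If $\sum_{w\in\Sigma}m(t,w)$ is bounded on an infinite set of positive (negative) integers $t$, then $m$ vanishes in the future (past) on $\Sigma$.
\item If $m$ vanishes both in the future and in the past on $\Sigma$, then $m$ is zero on $\bZ\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(y_w)$ be a positive eigenvector of the adjacency matrix of $\Sigma$, with eigenvalue $\lambda>2$, and put $F(t)=\sum_wy_wm(t,w)$. Multiply the inequality at $(t,w)$ by $y_w$ and sum over $w\in\Sigma$ and $s\leq t<s'$. After discarding nonnegative terms on the smaller side, we find
$$(\lambda-2)\sum_{s<t<s'}F(t)\leq F(s)+F(s').$$
This gives (2). It also gives (1), since every nonzero value of $F$ is at least $\min_wy_w$.
\end{proof}

\subsection{Derived categories}\label{subsection:Derived}
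Let $T$ be a $\bZ$-graded algebra. Forgetting the grading preserves indecomposable modules and almost split sequences, and two indecomposable graded modules become isomorphic only if they differ by a degree shift \cite{GG}. The graded Auslander-Reiten quiver is thus a Galois covering, with group $\bZ$, of a union of components of the ungraded one.

Let $A$ have finite global dimension and write $\DD=\Db(\modu A)$. Modules over the repetitive algebra $\hat A$ are the same as graded modules over $T(A)=A\ltimes DA$, with $A$ in degree $0$ and $DA$ in degree $1$. By \cite{Happel} there is a triangle equivalence between $\DD$ and the stable category of $\hat A$ which is the identity on $\modu A$. We identify the two categories. The Nakayama automorphism $\nu$ of $\hat A$ generates the group of degree shifts, and $\nu X\cong\tau X[2]$ for all $X\in\DD$. There are finitely many $\nu$-orbits of simple $\hat A$-modules.

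For $X\in\DD$, let $\ell(X)$ be the length of the $\hat A$-module without projective summands which represents $X$. The function $\ell$ is $\nu$-invariant and subadditive on the Auslander-Reiten quiver.

\begin{lemma}\label{lemma:Shape}
A component $\CC$ of the Auslander-Reiten quiver of $\DD$ is a stable tube or has the form $\bZ\Delta$. In the second case, any two of its vertices are joined by only finitely many paths.
\end{lemma}

\begin{proof}
If $\ell$ is bounded on $\CC$, then the corresponding block of $T(A)$ is representation-finite by Auslander's theorem \cite[VI.1.4]{ARS}. The corresponding block of $A$ is then derived equivalent to the path algebra of a Dynkin quiver \cite{AHR}, so $\CC\cong\bZ\Delta$. Otherwise $\CC$ carries an unbounded subadditive function. Such a translation quiver is a stable tube if it has a periodic vertex \cite{HPR}, and has the form $\bZ\Delta$ if it has none \cite{Zhang}. The last statement holds in the derived category of any Ext-finite abelian category with Serre duality \cite[Corollary 5.2, Theorem 4.4]{BvR}.
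\end{proof}

\section{Branch Vertices in Derived Categories}\label{section:Branch}

We keep the notation of \S\ref{subsection:Derived}. Whenever $f\colon X\to Y$ is an irreducible morphism between indecomposable objects of $\DD$, we complete it to a triangle
$$X\xrightarrow{f}Y\xrightarrow{\pi}C\xrightarrow{\delta}X[1].$$
Both $\pi$ and $\delta$ are nonzero.

\subsection{Irreducible morphisms}
We start with the triangulated form of a result of Auslander and Reiten (see \cite[V.5]{ARS}).

\begin{lemma}\label{lemma:Waist}
If $x\colon Z\to C$ satisfies $\delta x\neq0$, then $\pi$ factors through $x$. Consequently, if $v\colon C\to V$ satisfies $v\pi\neq0$, then $vx=0$ implies $\delta x=0$.
\end{lemma}

\begin{proof}
Form a triangle $X\to W\xrightarrow{p}Z\xrightarrow{\delta x}X[1]$. There is a morphism $q\colon W\to Y$ through which $f$ factors and for which $\pi q=xp$. As $\delta x\neq0$, the morphism $X\to W$ is not a split monomorphism. Hence $q$ has a right inverse $s$, and $\pi=xps$.
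\end{proof}

The morphism $f$ is represented by an irreducible map of $\hat A$-modules. We call $f$ \emph{increasing} if $\ell(X)<\ell(Y)$, so that this map is injective. Otherwise $\ell(X)>\ell(Y)$, the map is surjective, and we call $f$ \emph{decreasing}. The behaviour of this dichotomy along orbits also plays a central role in \cite{KZ}.

\begin{lemma}\label{lemma:Simple}
\begin{enumerate}
\item If $f$ is increasing, there are a simple $\hat A$-module $S$ and $v\colon C\to S$ with $v\pi\neq0$. Moreover $\rank\Hom(Z,\delta)\leq\ell(Z)$ for all $Z$.
\item If $f$ is decreasing, there are a simple $\hat A$-module $S$ and $u\colon S[1]\to C$ with $\delta u\neq0$. Moreover $\rank\Hom(Z,\pi)\leq\ell(Z[-1])$ for all $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $C$ is the cokernel of $f$, and we let $v$ be the projection onto a simple quotient. The surjection $v\pi$ does not factor through a projective, since $Y$ has no projective summand. By Lemma \ref{lemma:Waist}, $\rank\Hom(Z,\delta)\leq\rank\Hom(Z,v)\leq\dim\Hom(Z,S)\leq\ell(Z)$.

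In (2), $C[-1]$ is the kernel of $f$, and we let $u[-1]$ be the inclusion of a simple submodule. The injection $S\to X$ does not factor through an injective, so $\delta u\neq0$. Then $\pi$ factors through $u$, whence $\rank\Hom(Z,\pi)\leq\dim\Hom(Z[-1],S)\leq\ell(Z[-1])$.
\end{proof}

Assume now that $f$ lies in a component $\bZ\Delta$. It determines an edge of $\Delta$, joining the $\tau$-orbits of $X$ and $Y$.

\begin{lemma}\label{lemma:Switch}
Suppose that some reduced walk starts along this edge, from $X$ to $Y$, and ends in a branch vertex. Then $\tau^{-t}f$ is increasing for infinitely many $t>0$. Dually, if there is such a walk starting from $Y$ to $X$, then $\tau^tf$ is decreasing for infinitely many $t>0$.
\end{lemma}

\begin{proof}
For an arrow $Z\to Z'$ put $\kappa_{ZZ'}(t)=\ell(\tau^{-t}Z)-\ell(\tau^{-t}Z')$. Suppose that $\tau^{-1}Z\oplus W\oplus W'$, with $W$ indecomposable, is a summand of the middle term of the Auslander-Reiten triangle starting in $Z'$. Subadditivity at the translates of $Z'$ and of $W$ gives
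\begin{equation}\label{equation:Flux}
\kappa_{Z'W}(t)\geq\kappa_{ZZ'}(t+1)+\ell(\tau^{-t}W'),\qquad\ell(\tau^{-t}W)\geq\kappa_{Z'W}(t+1).
\end{equation}
If the first statement fails, then $\kappa_{XY}(t)>0$ for large $t$. Using (\ref{equation:Flux}) with $W'=0$, we carry this property along the walk to an arrow $Z\to Z'$ where $Z'$ is a branch vertex. There we may take both $W$ and $W'$ indecomposable. Put $\sigma=\kappa_{Z'W}+\kappa_{Z'W'}$. For large $t$, (\ref{equation:Flux}) shows that $\sigma(t)$ is a positive integer and that
$$\sigma(t)\geq2\kappa_{ZZ'}(t+1)+\sigma(t+1)>\sigma(t+1),$$
which is impossible. The second statement follows by reversing all arrows.
\end{proof}

\subsection{Bridges}
A \emph{bridge} is an irreducible morphism $f\colon X\to Y$ in a component $\bZ\Delta$, together with disjoint wild full subquivers $\Sigma_X,\Sigma_Y$ of $\Delta$ such that $X\in\bZ\Sigma_X$ and $Y\in\bZ\Sigma_Y$. Its \emph{support} is $\bZ\Sigma_X\cup\bZ\Sigma_Y$. Both parts of Lemma \ref{lemma:Switch} apply to a bridge. We refer to the images of an object or a bridge under the functors $\tau^a[b]$ as its \emph{translates}.

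\begin{lemma}\label{lemma:UV}
There are objects $U,V\in\DD$ such that every bridge has a translate which admits morphisms $u\colon U\to C$ and $v\colon C\to V$ with $\delta u\neq0$ and $v\pi\neq0$.
\end{lemma}

\begin{proof}
Let $V$ be the sum of representatives of the $\nu$-orbits of simple $\hat A$-modules. Only finitely many simple modules $S$ satisfy $\Hom(S[2],V)\neq0$, as they lie in the socle of $V[-2]$. Let $U$ be the sum of the corresponding objects $S[2]$.

Let $f$ be a bridge. Since $[2t]$ agrees with $\nu^t\tau^{-t}$ on objects, Lemma \ref{lemma:Switch} shows that $f[j]$ is increasing for some $j>0$ and decreasing for some $j<0$. After a shift we may thus assume that $f$ is increasing and $f[-1]$ is decreasing. Lemma \ref{lemma:Simple} gives $u\colon S[2]\to C$ and $v\colon C\to S'$ with $S,S'$ simple, $\delta u\neq0$ and $v\pi\neq0$. After applying a power of $\nu$, the module $S'$ is a summand of $V$. Since $\pi$ factors through $u$ we have $vu\neq0$, so $S[2]$ is a summand of $U$.
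\end{proof}

Below, a \emph{functor} is a contravariant $k$-linear functor from $\DD$ to finite dimensional vector spaces, and $\im w$ denotes the image of $\Hom(-,w)$. Thus $\Hom(-,C)/\im\pi\cong\im\delta$. A functor $M$ is said to vanish in the future or past if $\dim M$ does.

Let $Z\to E\to\tau^{-1}Z\to Z[1]$ be an Auslander-Reiten triangle. We write $H_2^Z(M)$, $H_1^Z(M)$, $H_0^Z(M)$ for the homology groups of the complex
$$M(\tau^{-1}Z)\to M(E)\to M(Z).$$
A short exact sequence of functors induces a long exact homology sequence. In particular $H^Z_0$ is right exact and $H^Z_2$ is left exact. If $H_1^Z(M)=0$, then $\dim M$ is subadditive at $Z$. For $M=\Hom(-,W)$, the almost split property shows that
\begin{itemize}
\item $H_1^Z(M)=0$;
\item $H_0^Z(M)=0$ unless $Z$ is a summand of $W$;
\item $H_2^Z(M)=0$ unless $Z[1]$ is a summand of $W$.
\end{itemize}

\begin{lemma}\label{lemma:Vanishing}
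Let $f\colon X\to Y$ be a bridge. Let $\Sigma$ be a wild full subquiver of a section of any component.
\begin{enumerate}
\item If $X\notin\bZ\Sigma$, then $H_1^Z(\im\pi)=0$ for all $Z\in\bZ\Sigma$, and $\im\pi$ vanishes in the future on $\Sigma$.
\item If $Y\notin\bZ\Sigma$, then $H_1^Z(\im\delta)=0$ for all $Z\in\bZ\Sigma$, and $\im\delta$ vanishes in the past on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequence $0\to\im f\to\Hom(-,Y)\to\im\pi\to0$ embeds $H_1^Z(\im\pi)$ in $H_0^Z(\im f)$. The latter is a quotient of $H_0^Z(\Hom(-,X))$, hence zero for $Z\not\cong X$. By Lemmas \ref{lemma:Switch} and \ref{lemma:Simple}, there are infinitely many $t>0$ such that
$$\dim(\im\pi)(\tau^{-t}w)=\rank\Hom(w,\tau^t\pi)\leq\ell(w[-1])$$
for all $w\in\Sigma$. Now (1) follows from Lemma \ref{lemma:Convex}. For (2), use the sequence $0\to\im\pi\to\Hom(-,C)\to\im\delta\to0$ and the values of $t$ for which $\tau^{-t}f$ is increasing.
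\end{proof}

\begin{proposition}\label{proposition:Bridges}
There is a finite set $\Phi$ of indecomposable objects of $\DD$ such that the support of every bridge contains a translate of an object of $\Phi$.
\end{proposition}

\begin{proof}
It suffices to consider bridges equipped with morphisms $u,v$ as in Lemma \ref{lemma:UV}. Since $\Hom(U,V)$ is finite dimensional, we can choose finitely many of them, indexed by $j$, such that for every other one $vu$ is a linear combination of the $v_ju_j$. Form triangles
$$U'\to U\xrightarrow{(\delta_ju_j)}\bigoplus_jX_j[1]\to U'[1],\qquad\bigoplus_jY_j\xrightarrow{(v_j\pi_j)}V\to V'\to\bigoplus_jY_j[1].$$
Let $K\subseteq\Hom(-,U)$ be the image of $\Hom(-,U')$, and let $L\subseteq\Hom(-,V)$ be the image of $\bigoplus_j\Hom(-,Y_j)$. Then $L$ is a quotient of $\bigoplus_j\im\pi_j$, and there are embeddings
$$\Hom(-,U)/K\subseteq\bigoplus_j\im\delta_j,\qquad\Hom(-,V)/L\subseteq\Hom(-,V').$$
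Let $\Phi$ consist of the $X_j$, the $Y_j$, and the indecomposable summands of $U'$ and $V'[-1]$.

Suppose that $f$, equipped with $u$ and $v$, is a bridge whose support does not meet $\Phi$. For every $Z$ in the support we have
\begin{equation}\label{equation:NoTop}
H_0^Z(K)=0,\qquad H_2^Z(\Hom(-,V)/L)=0.
\end{equation}
Moreover, by Lemma \ref{lemma:Vanishing}, on both $\Sigma_X$ and $\Sigma_Y$ the functor $L$ vanishes in the future and $\Hom(-,U)/K$ vanishes in the past. We distinguish two cases, and in each we find a functor $N$ which contradicts Lemma \ref{lemma:Convex}(2).

First assume that $u(K)\subseteq\im\pi$, and put $N=\im\pi/u(K)$. For $Z\in\bZ\Sigma_Y$ we have $H_0^Z(u(K))=0$ by (\ref{equation:NoTop}), and $H_1^Z(\im\pi)=0$ by Lemma \ref{lemma:Vanishing}. Hence
$$H_1^Z(N)=0,\qquad H_0^Z(N)\cong H_0^Z(\im\pi).$$
For $Z=Y$ the last group is nonzero, because $\pi\neq\pi r$ for every nilpotent endomorphism $r$ of $Y$. So $\dim N$ is subadditive and nonzero on $\bZ\Sigma_Y$. As a quotient of $\im\pi$, the functor $N$ vanishes in the future on $\Sigma_Y$. By Lemma \ref{lemma:Waist} it is contained in $\im u/u(K)$, which is a quotient of $\Hom(-,U)/K$. It therefore vanishes in the past on $\Sigma_Y$ as well, a contradiction.

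Next assume that $\delta ux\neq0$ for some element $x$ of $K$. By Lemma \ref{lemma:Waist} we have $\pi=ux'$ for some $x'\in K(Y)$. Each $u_jx'$ factors through $\pi_j$, since $\delta_ju_jx'=0$. Writing $vu=\sum_jc_jv_ju_j$, we obtain
$$v\pi=\sum_jc_jv_ju_jx'\in L(Y).$$
The preimage $F\subseteq\Hom(-,C)$ of $L$ under $v$ therefore contains $\im\pi$. Put $N=F/\im\pi$. This is a subfunctor of $\im\delta$, and the quotient $\im\delta/N\cong\Hom(-,C)/F$ embeds in $\Hom(-,V)/L$. For $Z\in\bZ\Sigma_X$, (\ref{equation:NoTop}) and Lemma \ref{lemma:Vanishing} give
$$H_1^Z(N)=0,\qquad H_2^Z(N)\cong H_2^Z(\im\delta).$$
For $Z=X$ the last group is nonzero: the connecting morphism $\tau^{-1}X\to X[1]$ of the Auslander-Reiten triangle is annihilated by $f[1]$, so it factors through $\delta$. Thus $\dim N$ is subadditive and nonzero on $\bZ\Sigma_X$. As a subfunctor of $\im\delta$, the functor $N$ vanishes in the past on $\Sigma_X$. By Lemma \ref{lemma:Waist} the kernel of $\Hom(-,v)$ lies in $\im\pi$, so $N$ is a quotient of $v(F)\subseteq L$. It therefore vanishes in the future on $\Sigma_X$ as well, again a contradiction.
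\end{proof}

\begin{theorem}\label{theorem:Branch}
Let $\CC=\bZ\Delta$ be a component of the Auslander-Reiten quiver of $\DD$, and let $r\geq0$ generate the group $\{n\in\bZ\mid\CC[n]=\CC\}$. The branch vertices of $\CC$ form finitely many orbits under the group generated by $\tau$ and $[r]$.
\end{theorem}

\begin{proof}
The group $G=\langle[r]\rangle$ acts on the set of $\tau$-orbits, which we identify with the vertex set of $\Delta$. Choose a nonempty finite union $\Theta$ of $G$-orbits which includes every $\tau$-orbit containing a translate of an object of $\Phi$. The neighbours of $\Theta$ form finitely many $G$-orbits. Hence $\Delta\setminus\Theta$ has finitely many connected components up to $G$.

If the theorem fails, one of these components $\Delta'$ contains infinitely many branch vertices of $\Delta$ which are not adjacent to $\Theta$. These are branch vertices of $\Delta'$. So $\Delta'$ is infinite and contains a cycle or a diagram $\tilde D_n$, and therefore a wild full subquiver $\Sigma_1$. Among the finitely many components of $\Delta'\setminus\Sigma_1$, one again has infinitely many branch vertices, and contains a wild full subquiver $\Sigma_2$. Enlarge $\Sigma_1$ along a shortest walk in $\Delta'$ until it is adjacent to $\Sigma_2$. We obtain a bridge which contradicts Proposition \ref{proposition:Bridges}.
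\end{proof}

\section{Existence of Periodic Sections}\label{section:Sections}

The automorphism $g$ of Theorem \ref{theorem:Main} need not preserve a section. We will replace it by an automorphism which moves each vertex outside of its own light cones.

\begin{proposition}\label{proposition:Periodic}
Let $\Gamma=\bZ\Delta$ be connected, with only finitely many paths between any two vertices. Let $g$ be an automorphism such that the branch vertices form finitely many orbits under $G=\langle g,\tau\rangle$. Then $\Gamma$ has a section which is finitely branched or is an infinite cyclic cover of a finitely branched quiver.
\end{proposition}

\begin{proof}
The condition on paths implies that $\Delta$ is locally finite and has no oriented cycles. We may assume that $\Delta$ has infinitely many branch vertices. Then $g$ has an infinite orbit on the vertices of $\Delta$. Since $\Delta$ is connected and locally finite, all its orbits are infinite. Hence $G\cong\bZ^2$ acts freely on the vertices of $\Gamma$, and we extend the action to the arrows.

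The graph $\Delta/\langle g\rangle$ has finitely many branch vertices, so it is a finite graph with finitely many rays attached. Let $\Delta_0\subseteq\Delta$ be the preimage of this finite graph. It is connected and has an arrow. Put $\Gamma_0=\bZ\Delta_0$. The quiver $\Gamma_0/G$ is finite and strongly connected.

A closed path in $\Gamma_0/G$ lifts to a path from some $y$ to $\gamma y$, and we call $\gamma\in G$ its \emph{holonomy}. Let $\gamma_1,\ldots,\gamma_p$ be the holonomies of the simple cycles. Suppose that $\prod_i\gamma_i^{n_i}=1$ with $n_i\in\bN$ not all zero. Take a closed path through all vertices of $\Gamma_0/G$, and insert the $i$-th cycle $Nn_i$ times. As $N$ varies, the lifts are infinitely many paths with the same endpoints, which is excluded. By Gordan's theorem of the alternative, there is thus a homomorphism $\lambda\colon G\to\bZ$ which is positive on all $\gamma_i$. It is then positive on the holonomy of every nontrivial closed path, and in particular on $\tau^{-1}$. Let $\rho$ generate the kernel of $\lambda$. The group $\langle\rho,\tau\rangle$ has finite index in $G$, and $\langle\rho\rangle$ acts freely on the $\tau$-orbits.

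We claim that $\Gamma$ has no nontrivial path from a vertex $y$ to $\rho^my$. For $m=0$ this is clear. For $m\neq0$, such a path passes through some $z\in\Gamma_0$, because $\rho^m$ moves every ray of $\Delta\setminus\Delta_0$. This gives a path from $z$ to $\rho^mz$. Any excursion of this path into a ray leads from a vertex $z'\in\Gamma_0$ to $\tau^{-n}z'$ with $n\geq1$, and can be replaced by a path in $\Gamma_0$. So $\rho^m$ is the holonomy of a nontrivial closed path, contradicting $\lambda(\rho)=0$.

Fix a vertex $x$. By the claim, $\lc(\rho^mx,x)\geq0$ for all $m$, and hence $\lc(\rho^mx,y)\geq-\lc(y,x)$ for all $y$. We can therefore define
$$\phi(y)=\min_{m\in\bZ}\lc(\rho^mx,y).$$
This function is $\rho$-invariant and satisfies $\phi(\tau y)=\phi(y)+1$ and $\phi(z)\leq\phi(y)+\lc(y,z)$. Its zero set $\Delta'$ meets every $\tau$-orbit once, and $\lc$ is nonnegative on $\Delta'$. So $\Delta'$ is a section, on which $\langle\rho\rangle$ acts freely. The quotient $\Delta'/\langle\rho\rangle$ has no oriented cycles by the claim. It has finitely many branch vertices because $\langle\rho,\tau\rangle$ has finite index in $G$.
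\end{proof}

\begin{example}
The condition on paths does not follow from the other hypotheses. Take two linearly oriented copies of $A_\infty^\infty$ which run in opposite directions, and form a ladder by adding rungs from the first copy to the second. This quiver $\Delta$ is periodic and has no oriented cycles. There are infinitely many paths between the two ends of a rung, so $\bZ\Delta$ does not occur in Theorem \ref{theorem:Main}.
\end{example}

\section{Construction of Components}\label{section:Construction}

\subsection{The algebra}\label{subsection:Algebra}
Let $\Delta$ be a finitely branched non-Dynkin quiver. Choose a finite connected non-Dynkin full subquiver $\Sigma$ which contains all branch vertices, such that $\Delta$ arises from $\Sigma$ by attaching rays at vertices $v_1,\ldots,v_s$. The $v_i$ need not be distinct. The orientation of the rays does not affect $\bZ\Delta$, so we take the $i$-th ray to be $v_i\to x_{i,0}\to x_{i,1}\to\cdots$.

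Put $Q=\Sigma^{\rm op}$. For each $i$ we add to $Q$ three vertices $\omega_i,a_i,b_i$, an arrow $\omega_i\to v_i$, an arrow $\alpha_i\colon\omega_i\to a_i$, and three arrows $\beta_{i1},\beta_{i2},\beta_{i3}\colon a_i\to b_i$. Let $A$ be the path algebra of this quiver modulo the relations
$$\beta_{i2}\alpha_i=\beta_{i3}\alpha_i=0.$$
We view modules as representations, and write $P_x$, $I_x$, $S_x$ for the indecomposable projective, injective and simple modules at a vertex $x$.

Deleting the $\omega_i$ leaves a hereditary algebra $H=kQ\times K_1\times\cdots\times K_s$, where each $K_i$ is a $3$-Kronecker algebra. The algebra $A$ is the extension of $H$ by the modules $M_i=\rad P_{\omega_i}=P_{v_i}\oplus B_i$, where $B_i$ is a regular $K_i$-module with dimension vector $(1,1)$. In particular $A$ has global dimension at most two. We continue to write $\tau$ for the translation of $\DD=\Db(\modu A)$, and use $\tau_H$ for that of $H$. Recall that $\tau P_x=I_x[-1]$.

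The following is a special case of known results on wild quivers (see \cite{Kerner}).

\begin{lemma}\label{lemma:Kronecker}
We have $\Hom(B_i,\tau_H^{-a}B_i)=0$ for all $a\geq1$.
\end{lemma}

\begin{proof}
The only proper nonzero quotient of $B_i$ is an injective $K_i$-module, so a nonzero map $B_i\to\tau_H^{-a}B_i$ is injective. As $\tau_H$ is left exact, $\tau_H^aB_i$ would embed in $B_i$. But the modules $\tau_H^aB_i$ have the increasing dimension vectors $(5,2),(34,13),\ldots$
\end{proof}

For an $H$-module $Y$, let $\overline Y$ be the coinduced $A$-module. It restricts to $Y$ and has $\Hom(M_i,Y)$ at the vertex $\omega_i$.

\begin{lemma}\label{lemma:OnePoint}
If $Y$ is an $H$-module without injective summands, there are triangles
\begin{gather*}
\bigoplus_i\Hom(M_i,Y)\otimes P_{\omega_i}\to\tau^{-1}Y\to\tau^{-1}\overline Y\to,\\
\bigoplus_i\Ext^1(M_i,Y)\otimes P_{\omega_i}[-1]\to\tau^{-1}\overline Y\to\tau_H^{-1}Y\to.
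\end{gather*}
\end{lemma}

\begin{proof}
Since $S_{\omega_i}$ is injective, $\tau^{-1}S_{\omega_i}[-1]=P_{\omega_i}$. The first triangle thus comes from the inclusion $Y\subseteq\overline Y$, whose cokernel is $\bigoplus_i\Hom(M_i,Y)\otimes S_{\omega_i}$. Let $J^0\to J^1$ be an injective resolution of $Y$ over $H$. The complex $\overline{J^0}\to\overline{J^1}$ consists of injective $A$-modules, and $\tau^{-1}$ sends it to $\tau_H^{-1}Y$. Its cohomology is $\overline Y$ in degree $0$ and $\bigoplus_i\Ext^1(M_i,Y)\otimes S_{\omega_i}$ in degree $1$. This gives the second triangle.
\end{proof}

Put $R_{i,a}=\overline{\tau_H^{-a}B_i}$ for $a\geq0$. Then $R_{i,0}=P_{\omega_i}/P_{v_i}$, and $R_{i,a}=\tau_H^{-a}B_i$ for $a\geq1$ by Lemma \ref{lemma:Kronecker}. Let $\UU\subseteq\DD$ be the smallest subcategory closed under extensions which contains $Y[-n]$ whenever $n\geq0$ and $Y$ is a preprojective $kQ$-module or one of the $R_{i,a}$. Objects of $\UU$ have no cohomology in negative degrees, and $P_{\omega_i}\in\UU$.

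\begin{lemma}\label{lemma:Stable}
We have $\tau^{-1}\UU\subseteq\UU$. For every $a\geq1$,
$$\Hom(P_{\omega_i},\tau^{-a}R_{i,0})=0=\Hom(P_{\omega_i},\tau^{-a}R_{i,0}[-1]).$$
\end{lemma}

\begin{proof}
It suffices to check the first statement on the generators of $\UU$. Since $Q$ is non-Dynkin, no preprojective $kQ$-module is injective, so Lemma \ref{lemma:OnePoint} applies to these modules and shows that $\tau^{-1}$ sends them into $\UU$. It also shows that $\tau^{-1}R_{i,a}$ is an extension of $R_{i,a+1}$ by an object of $\UU[-1]$. This proves the first statement.

By induction, $\tau^{-a}R_{i,0}$ is an extension of $R_{i,a}$ by an object of $\UU[-1]$. The functor $\Hom(P_{\omega_i},-)$ takes the zeroth cohomology at the vertex $\omega_i$. It vanishes on $\UU[-1]$, and on $R_{i,a}$ for $a\geq1$.
\end{proof}

\subsection{The component}
We now compute the Auslander-Reiten triangles along a section.

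\begin{lemma}\label{lemma:Meshes}
There are indecomposable objects $X_{i,m}$ for $m\geq0$, with $X_{i,0}=P_{\omega_i}$, such that the assignments $v\mapsto P_v$ for $v\in\Sigma$ and $x_{i,m}\mapsto X_{i,m}$ extend to a $\tau$-equivariant map $\psi$ on $\bZ\Delta$ which sends every mesh to an Auslander-Reiten triangle.
\end{lemma}

\begin{proof}
The Auslander-Reiten triangle ending in $P_x$ is $I_x[-1]\to E\to P_x\to I_x$, where the last map factors through $S_x$. So $E$ has cohomology $\rad P_x$ in degree $0$ and $I_x/S_x$ in degree $1$.

Let $v\in Q$. The vertices of $Q$ and the $\omega_i$ span a subquiver which is closed under predecessors and carries no relations. Hence $\rad P_v$ has injective dimension at most one, and $E$ is the sum of its shifted cohomologies:
$$E\cong\bigoplus_{v\to u}P_u\oplus\bigoplus_{w\to v}\tau P_w.$$
This is the required mesh at $v$.

Now fix $i$ and drop it from the notation. For $x=\omega$ we get $E=P_v\oplus B$, and the irreducible morphism $S_\omega[-1]\to B$ has cone $R_0$. Put $X_0=P_\omega$ and $X_1=\tau^{-1}B$. We have found the mesh at $x_0$, and an irreducible morphism $f_1\colon X_0\to X_1$ with cone $\tau^{-1}R_0$. Let $h=\dim\Hom(P_\omega,-)$. Then $h(X_1)=h(X_0)=1$ by Lemma \ref{lemma:Stable}, and $h(\tau X_1)=0$.

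Assume that for some $m\geq1$ we have an irreducible morphism $f_m\colon X_{m-1}\to X_m$ between indecomposable objects, with cone $\tau^{-m}R_0$, and that $h(X_m)=1$ and $h(\tau X_m)=0$. There are an object $X_{m+1}$ and an Auslander-Reiten triangle
$$X_m\to\tau^{-1}X_{m-1}\oplus X_{m+1}\to\tau^{-1}X_m\to$$
which has $\tau^{-1}f_m$ as a component of its second map. By the octahedral axiom, the component $f_{m+1}\colon X_m\to X_{m+1}$ has the same cone as $\tau^{-1}f_m$, namely $\tau^{-m-1}R_0$. Lemma \ref{lemma:Stable} gives $h(X_{m+1})=1$ and $h(\tau X_{m+1})=0$.

Let $W$ be an indecomposable summand of $X_{m+1}$. Then $X_m$ occurs in the middle term of the Auslander-Reiten triangle ending in $W$, so
$$1=h(X_m)\leq h(\tau W)+h(W)=h(W).$$
As $h(X_{m+1})=1$, the object $X_{m+1}$ is indecomposable. This gives the mesh at $x_m$ and completes the induction.
\end{proof}

\begin{proposition}\label{proposition:Realization}
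The map $\psi$ is an isomorphism from $\bZ\Delta$ onto a component $\CC$ of the Auslander-Reiten quiver of $\DD$, and $\CC[r]\neq\CC$ for all $r\neq0$.
\end{proposition}

\begin{proof}
We first show that $H^0(\tau^{-t}P_w)\neq0$ for all $w\in Q$ and $t\geq0$. The function
$$m(t,w)=\sum_{v\in Q}\dim\Hom(P_v,\tau^{-t}P_w)$$
is defined on $\bN\Sigma$, which we identify with the preprojective component of $kQ$. Put
$$c(z)=m(z)+m(\tau z)-\sum_{y\to z}m(y),$$
omitting all terms which lie outside of $\bN\Sigma$. Then $c(0,w)=1$, and $c\geq0$ by Lemma \ref{lemma:Meshes}. A function on $\bN\Sigma$ is determined recursively by the associated function $c$. For $\dim\Hom_{kQ}(z,-)$, the associated function is $1$ at $z$ and $0$ elsewhere. Therefore $m=\sum_zc(z)\dim\Hom_{kQ}(z,-)$, and $m(t,w)\geq\dim\tau_H^{-t}P_w>0$.

Suppose that $\tau^{-t}P_w\cong P_v[r]$, where $v,w\in Q$ and $t\geq0$. The left hand side has nonzero cohomology in degree $0$, so $r=0$. If $t>0$, then $\tau^{1-t}P_w\cong I_v[-1]$, which has no cohomology in degree $0$. Hence $t=0$ and $v=w$. Exchanging $v$ and $w$, we see that the case $t<0$ does not occur either.

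Thus the map $(z,r)\mapsto\psi(z)[r]$ is injective on $\bZ\Sigma\times\bZ$. If $\Delta$ is finite, then $\Delta=\Sigma$ and we are done. Otherwise $\Delta$ has a branch vertex $v$. The fibre over $P_v$ consists of branch vertices, so it lies in $\bZ\Sigma\times\bZ$ and has a single element. Since meshes go to meshes, counting arrows shows that if the fibre over one end of an arrow has a single element, then so does the fibre over the other end. It follows that every fibre over the component of $P_v$ has a single element.
\end{proof}

\begin{example}
Let $\Delta$ be the star with three infinite arms. We may take $\Sigma$ of type $\tilde E_6$, and obtain a monomial algebra with $16$ simple modules.
\end{example}

A small modification deals with the type $D_\infty$.

\begin{proposition}\label{proposition:Dinfty}
The translation quiver $\bZ D_\infty$ is a component of the Auslander-Reiten quiver of $\Db(\modu A)$ for an algebra $A$ whose quiver has no oriented cycles.
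\end{proposition}

\begin{proof}
Let $Q$ consist of two isolated vertices $1$ and $2$. Add one set of vertices $\omega,a,b$ as before, now with two arrows $\omega\to1$ and $\omega\to2$. Then $\rad P_\omega=S_1\oplus S_2\oplus B$ and $R_0=P_\omega/(S_1\oplus S_2)$. Define $\UU$ using the modules $S_1$, $S_2$ and $R_a$. We have $\tau^{-1}S_1=P_\omega/S_1$, which is an extension of $R_0$ by $S_2$, and likewise for $S_2$. So Lemma \ref{lemma:Stable} remains true, and the proof of Lemma \ref{lemma:Meshes} gives a map $\psi$ from $\bZ D_\infty$ onto a component $\CC$.

This component has a branch vertex, so it is not a tube. By Lemma \ref{lemma:Shape} it has no periodic vertex. As $\bZ D_\infty$ has only one $\tau$-orbit of branch vertices, the fibre over $P_\omega$ has a single element. Hence $\psi$ is an isomorphism.
\end{proof}

\subsection{Symmetric algebras and covers}
We return to the algebra $A$ of \S\ref{subsection:Algebra}.

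\begin{corollary}\label{corollary:Symmetric}
The stable Auslander-Reiten quiver of $T(A)$ has a component $\bZ\Delta$ in which the vertex $v\in\Sigma$ corresponds to the $A$-module $P_v$.
\end{corollary}

\begin{proof}
For $j\neq0$ we have $\nu^j\CC=\CC[2j]\neq\CC$. So the covering of \S\ref{subsection:Derived} maps $\CC$ isomorphically onto a component.
\end{proof}

\begin{proposition}\label{proposition:Covers}
Let $\tilde\Delta$ be an infinite cyclic cover of a finitely branched quiver $\Delta$. Then $\bZ\tilde\Delta$ is a component of the Auslander-Reiten quiver of $\Db(\modu A')$ for an algebra $A'$ whose quiver has no oriented cycles.
\end{proposition}

\begin{proof}
The underlying graph of $\Delta$ contains a cycle, so $\Delta$ is non-Dynkin and \S\ref{subsection:Algebra} applies. All cycles lie in $\Sigma$. The cover is therefore given by an integer valued degree function on the arrows of $\Sigma$, or of $Q$, which we may change by a coboundary. Since $Q$ has no oriented cycles, we may assume that all degrees are positive. Give the remaining arrows of $A$ degree $1$. The relations are monomial, so this defines a grading of $A$.

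Choose $N$ larger than the top degree of $A$, and grade $T=T(A)$ by placing $D(A_j)$ in degree $N-j$. Then $T$ is a nonnegatively graded symmetric algebra, $T_0$ is semisimple, and the top component $T_N$ is a faithful $T_0$-module on both sides. For such an algebra, Chen's theorem \cite[Corollary 1.2]{Chen} states that the stable category of graded modules is equivalent to $\Db(\modu A')$, where $A'$ is the upper triangular $N\times N$ matrix algebra with entries $T_{q-p}$ in position $(p,q)$. The quiver of $A'$ has no oriented cycles.

The modules $P_v$ are gradable. In the component of Corollary \ref{corollary:Symmetric}, the arrows between them are the maps given by the arrows of $Q$, and these are homogeneous of the chosen degrees. The preimage of this component in the graded stable Auslander-Reiten quiver thus has a section which is the cover of $\Delta$ defined by our degree function. Hence it is $\bZ\tilde\Delta$.
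\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
\emph{$(1\Rightarrow2)$} This is Lemma \ref{lemma:Shape} together with Theorem \ref{theorem:Branch}.

\emph{$(2\Rightarrow3)$} This is Proposition \ref{proposition:Periodic}.

\emph{$(3\Rightarrow1)$} Stable tubes of every rank occur for tame path algebras, $\bZ\Delta$ with $\Delta$ finite occurs for $k\Delta^{\rm op}$, and $\bZ A_\infty$ occurs for wild path algebras \cite{Happel,Ringel}. The type $D_\infty$ is Proposition \ref{proposition:Dinfty}, and finitely branched non-Dynkin quivers are treated in Proposition \ref{proposition:Realization}. Infinite cyclic covers are treated in Proposition \ref{proposition:Covers}. They include the remaining type $A_\infty^\infty$, which covers the Kronecker quiver. In each case the quiver of the algebra has no oriented cycles, so its global dimension is finite.
\end{proof}

\end{document}
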